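\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{Short proofs of sparse graph counting\\ and Kelley--Meka bounds for binary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filmus, Hatami, Hosseini and Kelman (FOCS 2024) proved a counting lemma for sparse graphs, and used it to extend the Kelley--Meka bound from three-term progressions to all binary systems of linear forms. We give short, self-contained proofs of both theorems.

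The two theorems follow from one elementary counting lemma for one-sided samplers. The proofs use no grid norms, regular Bohr sets or Chang's lemma, and quote no almost-periodicity theorem. The only Fourier-analytic input is Parseval's identity.

The simpler argument also gives a better bound. A subset of a finite abelian group $G$ that avoids a fixed binary system has density at most $2^{-\Omega((\log|G|/\log\log|G|)^{1/8})}$. This implies both of the original exponents, $1/16$ in general and $1/9$ for $2$-degenerate systems.
\end{abstract}

\section{Introduction}

A density increment argument has to turn a shortage of patterns into an excess of density. Kelley and Meka~\cite{KM} found a very efficient way to do this for three-term progressions, and Kelley, Lovett and Meka~\cite{KLM} developed a version for graphs. Building on these works, Filmus, Hatami, Hosseini and Kelman~\cite{FHHK} proved two main theorems: a counting lemma for arbitrary subgraphs of sparse graphs, and a quasipolynomial bound for sets that avoid a binary system of linear forms.

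Beker~\cite{Beker} and Zhi~\cite{Zhi} later adapted that proof to $k$-configurations and improved its dependence on the size of the pattern. Both keep its induction on graphs, its grid norms and its Bohr set machinery, and both obtain the same exponent $1/16$.

This paper proves the two theorems from first principles. Earlier papers are cited only for credit and comparison.

\subsection{The sparse graph counting lemma}

The first theorem says that an atypical subgraph count is explained by a dense rectangle or by many vertices of low degree.

\begin{theorem}[Graph counting lemma]\label{thm:graph}
Let $H=([k],E)$ be a graph with $m\ge1$ edges, each written as $uv$ with $u<v$, and let $0<\eps<1$. There is $\delta_0=\Omega(\eps^2/m^2)$ with the following property. Let $\cX_1,\dots,\cX_k$ be finite sets, and for $uv\in E$ let $A_{uv}\subseteq\cX_u\times\cX_v$ have density $\alpha_{uv}\ge\alpha>0$. If
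\[
\Bigl|\Ex\prod_{uv\in E}\one_{A_{uv}}(x_u,x_v)-\prod_{uv\in E}\alpha_{uv}\Bigr|\ge\eps\prod_{uv\in E}\alpha_{uv},
\]
then some edge $uv$ satisfies one of the following.
\begin{itemize}
\item[(i)] $A_{uv}$ has density at least $(1+\delta_0)\alpha_{uv}$ on a rectangle $S\times T$, where $S$ has density at least $2^{-O_{m,\eps}(\log^2(2/\alpha))}$ and $T$ has density at least $2^{-O_{m,\eps}(\log(2/\alpha))}$.
\item[(ii)] At least a $2^{-O_{m,\eps}(\log(2/\alpha))}$ fraction of the $x\in\cX_u$ satisfy $\Ex_y\one_{A_{uv}}(x,y)\le(1-\delta_0)\alpha_{uv}$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 2.1]{FHHK}, with a larger set $T$ and with the order of $\delta_0$ obtained in~\cite{Beker}. Taking all the $A_{uv}$ equal gives the version for a single graph, \cite[Theorem 1.4]{FHHK}.

\subsection{Kelley--Meka bounds for binary systems of linear forms}

A system of integer linear forms is \emph{binary} if each form involves exactly two variables and different forms involve different pairs. For instance, $(2x-2y,\,x-z,\,2y-2z)$ describes three-term progressions.

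\begin{theorem}\label{thm:main}
Let $\cL$ be a binary system, and let $G$ be a finite abelian group whose order is coprime to all the coefficients of $\cL$. If $A\subseteq G$ contains no translate of a non-degenerate instance of $\cL$, then
\[
|A|\le|G|\cdot2^{-\Omega_{\cL}\left((\log|G|/\log\log|G|)^{1/8}\right)}.
\]
\end{theorem}

This implies both parts of \cite[Theorem 1.5]{FHHK}, which have $\log^{1/16}|G|$ in the exponent for general $\cL$, and $\log^{1/9}|G|$ when the graph of $\cL$ is $2$-degenerate. To explain what becomes simpler, we recall the stages of that proof.
\begin{enumerate}
\item An induction that deletes vertices and detaches edges produces a large grid norm. It uses a Gowers--Cauchy--Schwarz inequality and a positivity lemma from~\cite{KM}.
\item A second counting theorem turns the grid norm into a dense rectangle. H\"older's inequality then turns the rectangle back into a large moment.
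\item Dependent random choice is applied to this moment.
\item An almost-periodicity theorem of Bloom and Sisask~\cite{BS2} is quoted. It rests on $L^p$ almost-periodicity, repeated convolution and a local form of Chang's lemma.
\item The resulting increment is iterated over regular Bohr sets. The argument is modified and run again for $2$-degenerate systems.
\end{enumerate}

We work instead with one property of a kernel $F$: it rarely overestimates the mean of a bounded non-negative function. We call such a kernel a \emph{sampler}. Applying this property to common neighborhoods counts all subgraphs directly (Lemma~\ref{lem:count}). Its failure is already the moment inequality needed in stage~3, so stage~2 disappears.

Stage~4 is replaced by a variance computation and an averaging argument (Lemma~\ref{lem:ap}). In particular, the work of Chang's lemma is done by the observation that $(2+\rho)^r$ is a mixture of Riesz products whenever $\rho$ is a normalized autocorrelation. In stage~5 we use the class of all distributions with Lipschitz logarithm. Riesz products already belong to this class, so they never have to be converted into Bohr sets.

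\paragraph{Earlier work.}
Several ideas below are borrowed. The positivity and Cauchy--Schwarz steps of Lemma~\ref{lem:count} come from \cite{KM,KLM} and also drive \cite[Lemma 2.8]{FHHK}. Samplers are a standard notion in pseudorandomness, and our moment condition is related to the operator norms used by Kelley and Lyu~\cite{KL}. The dependent random choice in Proposition~\ref{prop:sampler} is the sifting of~\cite{KM}; see also~\cite{BS1}. Placing the variables at separate scales follows~\cite{FHHK}, and the averaging that selects a common shift goes back to Bourgain~\cite{Bourgain}. Exponential weights in place of Bohr sets appear in Green~\cite{Green}.

Lemma~\ref{lem:ap} is a result of the type proved by Sanders~\cite{Sanders} and by Schoen and Sisask~\cite{SS}, and it uses the sampling and pigeonhole argument of Croot and Sisask~\cite{CS}. A cubic rank bound for sets dense in the whole group was proved by Fei~\cite{Fei}, using martingales and Chang's lemma. Closest to our proof is the work of Hosseini, Kelley and Lovett~\cite[Section 3.3]{HKL}. They take a density proportional to the exponential of a convolution and use sampling to find a subspace of its $L^1$ almost periods. Steps 1, 2 and 4 of Lemma~\ref{lem:ap} should be regarded as a local variant of their argument, and we claim no priority for that idea or for the cubic bound. Riesz products are a classical tool in proofs of Chang's lemma~\cite{Chang}.

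\subsection{Cliques in Cayley sum graphs}

The Tur\'an-type application in~\cite{FHHK} inherits the better exponent.

\begin{corollary}
Let $r\ge3$, let $G$ be an abelian group of odd order, and let $A\subseteq G$. If the graph on $G$ joining $x$ to $y$ when $x+y\in A$ has no $K_r$, then $|A|\le|G|\cdot2^{-\Omega_r((\log|G|/\log\log|G|)^{1/8})}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the forms $x_i+x_j$, $1\le i<j\le r$. If the elements $c+x_i+x_j$ are distinct and lie in $A$, then the vertices $x_i+c/2$ are distinct and span a clique.
\end{proof}

\paragraph{Layout of the paper.}
Section~\ref{sec:graph} proves the counting lemma for samplers and Theorem~\ref{thm:graph}. Section~\ref{sec:groups} proves Theorem~\ref{thm:main}. Section~\ref{sec:end} comments on the exponent.

\subsection{Notation and terminology}

We write $[k]=\{1,\dots,k\}$, and $\log$ is to base $2$. Bounds such as the one in Theorem~\ref{thm:main} are asymptotic in $|G|$. All probability spaces are finite, variables in an expectation are independent, and $\|f\|_p=(\Ex|f|^p)^{1/p}$. For a distribution $\beta$ and a function $w\ge0$, the notation $\pi\propto w\beta$ means that $\pi$ is the distribution $w\beta/\Ex_\beta w$. Inequalities between distributions are pointwise.

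An \emph{instance} of $\cL=(L_1,\dots,L_m)$ is a tuple $(L_1(x),\dots,L_m(x))$ with $x\in G^k$. It is \emph{non-degenerate} if its entries are distinct. A \emph{translate} is obtained by adding the same $c\in G$ to all entries. If the integer $b$ is coprime to $|G|$, then $t\mapsto t/b$ denotes the inverse of the automorphism $t\mapsto bt$.

\section{Graph counting lemma}\label{sec:graph}

A \emph{kernel} is a function $F\colon\cX\times\cY\to[0,\infty)$ on a product of probability spaces. It acts on functions by $Fg(x)=\Ex_yF(x,y)g(y)$, so that $F\one(x)$ is the normalized degree of $x$. Throughout the paper, $1/\delta$ is a positive integer, $p$ is a positive even integer, and
\[
q=p/\delta.
\]

\begin{definition}[Sampler]
A kernel $F$ is a \emph{$(\delta,p)$-sampler} if $\Ex(Fg)^q\le2^p$ for every $g\colon\cY\to[0,2^p]$ with $\Ex g\le1$.
\end{definition}

The condition says that $\|Fg\|_q\le2^\delta$. It is only an upper bound, but for nearly regular kernels it gives a two-sided count.

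\begin{lemma}[Counting with samplers]\label{lem:count}
Let $H=([k],E)$ have $m\ge1$ edges, each written as $uv$ with $u<v$. Suppose that $\delta\le(90m)^{-2}$, $K\ge1$ and $2^p\ge K^{2m}/\delta$. For $uv\in E$, let $F_{uv}\colon\cX_u\times\cX_v\to[0,K]$ be a $(\delta,p)$-sampler with
\begin{equation}\label{eq:degrees}
\Pr_x\bigl[\,|F_{uv}\one(x)-1|>\delta\,\bigr]\le2^{-p}.
\end{equation}
Then $\bigl|\Ex\prod_{uv\in E}F_{uv}(x_u,x_v)-1\bigr|\le90m\sqrt\delta$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:count}}

Replace every row $F_{uv}(x,\cdot)$ with $|F_{uv}\one(x)-1|>\delta$ by the constant $1$. This changes the count by at most $m2^{-p}K^m\le m\delta$. Each kernel $F$ now satisfies $|F\one-1|\le\delta$ everywhere, and $\Ex(Fg)^q\le2^p+1\le2^{p+1}$ for all $g$ as in the definition.

Fix a vertex $v$ and a list $F_1,F_2,\dots$ of at most $2m$ kernels of the form $F_{uv}$, with repetitions allowed. Give each entry its own independent variable $x_i$, and define the \emph{codegrees}
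\[
D_0=1,\qquad D_j(x_1,\dots,x_j)=\Ex_y\prod_{i\le j}F_i(x_i,y).
\]
We show that codegrees are concentrated near $1$, and then embed $H$ one vertex at a time.

\paragraph{Step 1: An upper bound.}
Fix $x_1,\dots,x_{j-1}$ and test $F_j$ on $g=\prod_{i<j}F_i(x_i,\cdot)/\max(1,D_{j-1})$, which is at most $K^{2m}\le2^p$ and has mean at most $1$. Averaging over the fixed variables gives $\Ex D_j^q\le2^{p+1}(1+\Ex D_{j-1}^q)$. By induction $\Ex D_j^q\le4^{pj}$, that is,
\begin{equation}\label{eq:upper}
\|D_j\|_q\le4^{j\delta}.
\end{equation}

\paragraph{Step 2: Concentration.}
Let $1\le j\le m$, and put $J=F_j-1$ and $Z(x,x')=\Ex_yJ(x,y)J(x',y)$. Every moment of $Z$ is non-negative, because
\[
\Ex Z^r=\Ex_{y_1,\dots,y_r}\Bigl(\Ex_x\prod_{s\le r}J(x,y_s)\Bigr)^2.
\]
Also, $1+Z$ is pointwise within $2\delta$ of the codegree of the list $F_j,F_j$. So \eqref{eq:upper} gives $\|1+Z\|_q\le16^\delta+2\delta\le(16e^2)^\delta$. Keeping one term of the binomial expansion,
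\[
\delta^{-p}\Ex Z^p\le\binom qp\Ex Z^p\le\Ex(1+Z)^q\le(16e^2)^p,
\]
and hence $\|Z\|_p\le16e^2\delta$. By Cauchy--Schwarz,
\begin{align*}
\Ex(D_j-D_{j-1})^p
&=\Ex_{y_1,\dots,y_p}\Bigl(\Ex_{x_j}\prod_{s\le p}J(x_j,y_s)\Bigr)\Bigl(\Ex_{x_1,\dots,x_{j-1}}\prod_{s\le p}\prod_{i<j}F_i(x_i,y_s)\Bigr)\\
&\le(\Ex Z^p)^{1/2}(\Ex\widetilde D^p)^{1/2},
\end{align*}
where $\widetilde D$ is the codegree of the doubled list $F_1,F_1,\dots,F_{j-1},F_{j-1}$. By \eqref{eq:upper}, $\|\widetilde D\|_p\le4^{2m\delta}\le4$. Thus $\|D_j-D_{j-1}\|_p\le8e\sqrt\delta\le22\sqrt\delta$. Summing these bounds and applying Markov's inequality gives
\begin{equation}\label{eq:conc}
\Pr\bigl[\,|D_j-1|>44j\sqrt\delta\,\bigr]\le2^{-p}.
\end{equation}

\paragraph{Step 3: Embedding.}
Let $W_v$ be the product of the kernels over the edges inside $[v]$, and let $t_v=\Ex W_v$, with $t_0=1$. Suppose that $v$ has $m_v$ neighbors in $[v-1]$, and let $D$ be their codegree. Then $t_v=\Ex[W_{v-1}D]$. If $m_v=0$ then $t_v=t_{v-1}$. Otherwise, provided that $t_{v-1}\le2$, \eqref{eq:conc} gives
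\[
|t_v-t_{v-1}|\le44m_v\sqrt\delta\,t_{v-1}+2^{-p}K^m\le89m_v\sqrt\delta.
\]
Since $\sum_vm_v=m$ and $89m\sqrt\delta<1$, the proviso holds at every step, and $|t_k-1|\le89m\sqrt\delta$. Adding the initial error $m\delta$ proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:graph}}

Put $\delta=\lceil100m/\eps\rceil^{-2}$, $\delta_0=\delta/4$ and $K=2/\alpha$. Let $p$ be the least even integer with $2^p\ge K^{2m}/\delta$, and put $\kappa=\delta2^{-p}/(4K)$. Suppose that for every edge, (i) fails with density thresholds $K^{-q}$ for $S$ and $\kappa$ for $T$, and (ii) fails with threshold $2^{-p-1}$. These thresholds have the required sizes, since $p,q=O_{m,\eps}(\log(2/\alpha))$.

Let $F=\one_{A_{uv}}/\alpha_{uv}$, let $g\colon\cX_v\to[0,2^p]$ have $\Ex g\le1$, and put $S=\{x:Fg(x)>1+\delta/2\}$. We claim that $S$ has density less than $K^{-q}$. Otherwise every $T\subseteq\cX_v$ satisfies
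\[
\Ex_{x\in S}F\one_T(x)\le(1+\delta/4)\Ex\one_T+K\kappa,
\]
where the first term covers sets of density at least $\kappa$ and the second covers the rest. Take $T=\{g>s\}$ and integrate over $s\in[0,2^p]$. This gives $\Ex_{x\in S}Fg(x)\le1+\delta/2$, contrary to the definition of $S$.

It follows that $\Ex(Fg)^q\le(1+\delta/2)^q+K^{-q}K^q\le e^{p/2}+1\le2^p$, so $F$ is a sampler. The claim with $g=\one$ shows that at most a $K^{-q}\le2^{-p-1}$ fraction of the rows have $F\one>1+\delta$. Together with the failure of (ii), this gives \eqref{eq:degrees}. Lemma~\ref{lem:count} now bounds the relative error of the count by $90m\sqrt\delta<\eps$, a contradiction. \qed

\section{Kelley--Meka-type bounds for binary systems}\label{sec:groups}

In this section $G$ is a finite abelian group with $|G|\ge3$, and $\ell=\ln|G|$.

\subsection{Preliminaries}

\begin{definition}[Gauges and smooth distributions]
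Let $d\ge1$ be an integer and let $h\ge1$. A \emph{$(d,h)$-gauge} is a function
\[
N(t)=\sum_{i=1}^dh_i\,|\gamma_i(t)-1|,
\]
where the $\gamma_i$ are characters of $G$ and $0\le h_i\le h$. A distribution $\beta$ on $G$, or a random variable with that distribution, is \emph{$N$-smooth} if
\[
\beta(x+t)\le e^{N(t)}\beta(x)\qquad\text{for all }x,t\in G.
\]
It is \emph{$(d,h)$-smooth} if it is $N$-smooth for some $(d,h)$-gauge $N$. We write $\beta_N$ for the distribution proportional to $e^{-N}$.
\end{definition}

Gauges are symmetric and subadditive, so $N(rt)\le|r|N(t)$ for integers $r$. Composing a gauge with an automorphism preserves $d$ and $h$. The class of $(d,h)$-smooth distributions is compact, grows with $d$ and $h$, and contains the uniform distribution.

\begin{lemma}\label{lem:smooth}
Let $N$ be a $(d,h)$-gauge.
\begin{itemize}
\item[(a)] If $x$ is $N$-smooth and $y$ is independent of $x$, then $x+y$ is $N$-smooth. Moreover, $\Ex f(x+t)\ge e^{-N(t)}\Ex f(x)$ for every $f\ge0$ and $t\in G$.
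\item[(b)] $\beta_N$ is $N$-smooth, and $\Pr_{t\sim\beta_N}[N(t)>2\ell]\le1/|G|$.
\item[(c)] $\beta_N(t)\le e(8dh)^d/|G|$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate from the defining inequality, which is preserved by translations and mixtures. Subadditivity shows that $\beta_N$ is smooth. Its normalizing sum is at least $e^{-N(0)}=1$, so the probability in (b) is at most $|G|e^{-2\ell}$.

For (c), cut the unit circle into $\lceil2\pi dh\rceil\le8dh$ equal arcs. There is a set of at least $|G|(8dh)^{-d}$ elements on which each $\gamma_i$ stays in a single arc. Any difference $t$ of two of these elements has $N(t)\le1$. Hence the normalizing sum is at least $|G|(8dh)^{-d}/e$.
\end{proof}

Weighting by a high power of a function moves mass to where the function is large. We use this twice, in the following form.

\begin{lemma}[Tilting]\label{lem:tilt}
Let $\mu,\beta$ be distributions with $\mu\le e^R\beta$, let $w\colon G\to[1,3]$, and let $\pi\propto w^n\beta$ with $n\ge1$. Then $\Ex_\pi w\ge\Ex_\mu w-3R/n$.
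\end{lemma}

\begin{proof}
By Jensen's inequality,
\[
\Ex_\pi w=\frac{\Ex_\beta w^{n+1}}{\Ex_\beta w^n}\ge(\Ex_\beta w^n)^{1/n}\ge e^{-R/n}(\Ex_\mu w^n)^{1/n}\ge(1-R/n)\Ex_\mu w.\qedhere
\]
\end{proof}

\subsection{Samplers over abelian groups}

The aim of this subsection is to show that a function with no density increment defines a sampler.

\begin{proposition}\label{prop:sampler}
For every $\delta$ there is a positive integer $C=C(\delta)$ such that the following holds for all even $p\ge C$. Let $N$ be a $(d,h)$-gauge and let $\beta_0,\beta_1$ be $N$-smooth. Suppose that $f\colon G\to[0,2^p]$ satisfies
\[
\Ex_\beta f\le1+\delta/4\qquad\text{for every $(d+Cp^6,\;Cp^4\ell^2h)$-smooth $\beta$.}
\]
Then $F(x,y)=f(x+y)$, with $x\sim\beta_1$ and $y\sim\beta_0$, is a $(\delta,p)$-sampler.
\end{proposition}

We first prove that a smooth distribution can hit any given set almost as often as a sum of two dense independent variables does.

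\begin{lemma}[Almost periodicity]\label{lem:ap}
Let $R\ge1$ and $1/\eps\ge2$ be integers, and let $N$ be a $(d,h)$-gauge. Let $\mu_1\le e^R\beta_1$ and $\mu_2\le e^R\beta_2$ be distributions, where $\beta_1,\beta_2$ are $N$-smooth. For every $S\subseteq G$ there is a $(d+R^3/\eps^6,\;2\ell hR^2/\eps^4)$-smooth distribution $\beta$ with
\[
\beta(S)\ge\Pr_{x\sim\mu_1,\,a\sim\mu_2}[x+a\in S]-13\eps.
\]
\end{lemma}

\begin{proof}
Put $\lambda=\eps^3/R$, $n=R^2/\eps^4$ and $r=R^3/\eps^6$, so that
\[
n\lambda=R/\eps,\qquad n\lambda^2=\eps^2,\qquad Rn/r=\eps^2.
\]
In this proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\ell^2(G)$ with counting measure, and $\tau_t\Phi(x)=\Phi(x-t)$.

\medskip\noindent\textbf{Step 1: Replacing $\mu_1$.}
Let $\phi(x)=\Pr_{a\sim\mu_2}[x+a\in S]$, let $w=1+\lambda\phi$, and let $\pi\propto w^{2n}\beta_1$. Lemma~\ref{lem:tilt} gives
\begin{equation}\label{eq:pi}
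\Ex_\pi\phi\ge\Ex_{\mu_1}\phi-\frac{3R}{2n\lambda}\ge\Ex_{\mu_1}\phi-2\eps.
\end{equation}

\medskip\noindent\textbf{Step 2: Many translates of $\sqrt\pi$ are close together.}
The unit vector $\Phi=\sqrt\pi$ equals $c_0\sqrt{\beta_1}\,w^n$ for a constant $c_0$. For $\vec a\in G^n$ define
\[
\Phi_{\vec a}(x)=c_0\sqrt{\beta_1(x)}\prod_{i=1}^n\bigl(1+\lambda\one_S(x+a_i)\bigr).
\]
If $\vec a\sim\mu_2^n$ and $x$ is fixed, the $n$ factors are independent, with mean $w(x)\ge1$ and variance at most $\lambda^2/4$. So $\Phi_{\vec a}(x)$ has mean $\Phi(x)$ and second moment at most $(1+\lambda^2/4)^n\Phi(x)^2$. Summing over $x$,
\[
\Ex\|\Phi_{\vec a}-\Phi\|^2\le e^{\eps^2/4}-1\le\eps^2/2.
\]
Call $\vec a$ \emph{good} if $\|\Phi_{\vec a}-\Phi\|\le\eps$. The good tuples have $\mu_2^n$-measure at least $1/2$, and hence $\beta_2^n$-measure at least $e^{-Rn}/2$.

Write $\vec y+t=(y_1+t,\dots,y_n+t)$. If $N(t)\le1/n$ and $\vec y\sim\beta_2^n$, then by smoothness $\vec y+t$ is good with probability at least $e^{-Rn}/(2e)$. Let $\nu=\beta_{2n\ell N}$. By Lemma~\ref{lem:smooth}(b), an element $t\sim\nu$ has $N(t)\le1/n$ with probability at least $1/2$. We can therefore fix $\vec y$ so that the set
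\[
X=\{t:N(t)\le1/n\text{ and }\vec y+t\text{ is good}\}
\]
has $\nu(X)\ge e^{-Rn}/(4e)\ge e^{-2Rn}$.

Let $t\in X$. The ratio of $\Phi_{\vec y}(x)$ to $\tau_t\Phi_{\vec y+t}(x)$ is $\sqrt{\beta_1(x)/\beta_1(x-t)}$, which is within $1/n$ of $1$. Hence $\|\Phi_{\vec y}-\tau_t\Phi_{\vec y+t}\|\le(1+\eps)/n\le\eps$, and so $\|\Phi_{\vec y}-\tau_t\Phi\|\le2\eps$. Fix $s\in X$ and put $\rho(t)=\langle\tau_{t-s}\Phi,\Phi\rangle$ for $t\in G$. Then
\[
\rho(t)=1-\tfrac12\|\tau_t\Phi-\tau_s\Phi\|^2\ge1-8\eps^2\qquad\text{for all }t\in X.
\]

\medskip\noindent\textbf{Step 3: A smooth distribution of almost periods.}
Apply Lemma~\ref{lem:tilt} to the function $2+\rho$, taking $\mu$ to be $\nu$ conditioned on $X$, so that $\mu\le e^{2Rn}\nu$. Under the distribution proportional to $(2+\rho)^r\nu$, the mean of $\rho$ is then at least $1-8\eps^2-6Rn/r=1-14\eps^2$.

By Parseval's identity, $\rho(t)=\Ex_\gamma\re\gamma(t-s)$, where the character $\gamma$ is drawn with probability proportional to $|\widehat\Phi(\gamma)|^2$. With independent copies of $\gamma$,
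\[
(2+\rho(t))^r\nu(t)=\Ex_{\gamma_1,\dots,\gamma_r}\Bigl[\nu(t)\prod_{i=1}^r\bigl(2+\re\gamma_i(t-s)\bigr)\Bigr].
\]
After normalization, the left side is a mixture of the distributions proportional to the bracketed products. One of these, say $\nu'$, must satisfy $\Ex_{\nu'}\rho\ge1-14\eps^2$. Since $\ln$ is $1$-Lipschitz on $[1,3]$, the distribution $\nu'$ is smooth for the $(d+r,\,2n\ell h)$-gauge $N'=2n\ell N+\sum_{i\le r}|\gamma_i-1|$.

\medskip\noindent\textbf{Step 4: Conclusion.}
By Cauchy--Schwarz,
\[
\sum_x|\tau_{t-s}\pi(x)-\pi(x)|\le\|\tau_{t-s}\Phi-\Phi\|\,\|\tau_{t-s}\Phi+\Phi\|\le2\sqrt{2-2\rho(t)}.
\]
By concavity, the mean of this over $t\sim\nu'$ is at most $2\sqrt{28}\,\eps\le11\eps$. Let $\beta$ be the distribution of $x+t-s+a$, where $x\sim\pi$, $t\sim\nu'$ and $a\sim\mu_2$. It is $N'$-smooth by Lemma~\ref{lem:smooth}(a), and by \eqref{eq:pi},
\[
\beta(S)=\Ex\phi(x+t-s)\ge\Ex_\pi\phi-11\eps\ge\Ex_{\mu_1}\phi-13\eps.\qedhere
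\]
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:sampler}}

Suppose that $g\colon G\to[0,2^p]$ has $\Ex_{\beta_0}g\le1$, and that $\psi=Fg$ has $\Ex_{\beta_1}\psi^q>2^p$. Put $\eps=\delta/1000$, $\theta=2^{\delta/2}$ and $S=\{x:\psi(x)>\theta\}$.

\paragraph{Stage 1: Dependent random choice.}
Let $x\sim\beta_1$ and $z\sim\beta_2$, where $\beta_2=\beta_{2\ell N}$. By Lemma~\ref{lem:smooth}(b), $N(z)\le1$ with probability at least $1/2$. Define $g_z(y)=g(y-z)\beta_0(y-z)/\beta_0(y)$ if $N(z)\le1$, and $g_z=0$ otherwise. Then $0\le g_z\le e2^p$, and a change of variable gives
\[
\Psi(x,z):=\Ex_{y\sim\beta_0}f(x+y)g_z(y)=\psi(x+z)\,\one[N(z)\le1].
\]
Lemma~\ref{lem:smooth}(a) shows that $\Ex\Psi^q\ge2^p/(2e)$. Let $\xi(x,z)=1-\eps^{-1}\one[x+z\notin S]$. Since $\Psi^q\le\theta^q=2^{p/2}$ whenever $x+z\notin S$, we have
\[
\Ex[\xi\Psi^q]\ge\frac{2^p}{2e}-\frac{2^{p/2}}\eps\ge1
\]
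if $C$ is large enough. Expand $\Psi^q$ as an average over $y_1,\dots,y_q\sim\beta_0$. For some choice of these points, the functions $U(x)=\prod_if(x+y_i)$ and $V(z)=\prod_ig_z(y_i)$ satisfy $\Ex[\xi UV]\ge1$.

As $\xi\le1$, this implies $\Ex U\cdot\Ex V\ge1$. So both $U/\Ex U$ and $V/\Ex V$ are at most $\max U\cdot\max V\le(e4^p)^q\le e^R$, where $R=2pq=2p^2/\delta$. Thus the distributions $\mu_1\propto U\beta_1$ and $\mu_2\propto V\beta_2$ satisfy $\mu_i\le e^R\beta_i$. The mean of $\xi$ under $\mu_1\times\mu_2$ is positive, which says that
\[
\Pr_{x\sim\mu_1,\,z\sim\mu_2}[x+z\in S]>1-\eps.
\]

\paragraph{Stage 2: Density increment.}
Apply Lemma~\ref{lem:ap} with the $(d,2\ell h)$-gauge $2\ell N$. For $C$ large enough, it gives a $(d+Cp^6,\,Cp^4\ell^2h)$-smooth $\beta$ with $\beta(S)\ge1-14\eps$. Hence
\[
\Ex_\beta\psi\ge(1-14\eps)\theta\ge(1-14\eps)(1+\delta/3)>1+\delta/4.
\]
But every translate of $\beta$ is smooth with the same parameters, so the hypothesis gives
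\[
\Ex_\beta\psi=\Ex_{y\sim\beta_0}\bigl[g(y)\Ex_{x\sim\beta}f(x+y)\bigr]\le1+\delta/4.
\]
This contradiction proves the proposition. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Index the $m$ forms by the edges of a graph $([k],E)$, as $L_{uv}=a_{uv}x_u+b_{uv}x_v$ with $u<v$. Put $Q=\prod_{uv\in E}|a_{uv}b_{uv}|$, which is coprime to $|G|$. Let $\alpha=|A|/|G|>0$, and set
\[
\delta=(180m)^{-2},\qquad\eta=\delta/(4m),\qquad K=1/\alpha,\qquad C=C(\delta).
\]
Let $p$ be the least even integer with $p\ge C$ and $2^p\ge K^{2m}/\delta$. Since $p=O_m(\log(2/\alpha))$, it suffices to show that
\begin{equation}\label{eq:goal}
\ell=O_{\cL}(p^8\log\ell).
\end{equation}
We may therefore assume that $\ell\ge p$ and $\ell\ge2Q^2/\eta$. In particular, $1/|G|\le\min(\eta,2^{-p})$.

\paragraph{A scale with no increment.}
Put $d=Cp^6$ and $M=\ell^{2k+9}$. For $j\ge1$, let $\sigma_j$ be the maximum of $\beta(A)$ over all $(jd,M^j)$-smooth $\beta$. Since $\alpha\le\sigma_1\le\sigma_2\le\dots\le1$, some $j=O_m(p)$ has $\sigma_{j+1}\le(1+\eta)\sigma_j$. The function $f=\one_A/\sigma_j$ takes values in $[0,K]$, and
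\begin{equation}\label{eq:noinc}
\Ex_\beta f\le1+\eta\qquad\text{for every $((j+1)d,\,M^{j+1})$-smooth $\beta$.}
\end{equation}
By the definition of $\sigma_j$, there are a $(jd,M^j)$-gauge $N_{k+1}$ and an $N_{k+1}$-smooth distribution $\beta^*$ with $\Ex_{\beta^*}f=1$.

\paragraph{The variables.}
For $v=k,k-1,\dots,0$, define $N_v(t)=\ell^2N_{v+1}(t/Q)$. These are all $(jd,\,\ell^{2k+2}M^j)$-gauges. Let $a,b$ be any integer divisors of $Q$. Since $at/b=(aQ/b)(t/Q)$, we have $N_{u+1}(at/b)\le Q^2\ell^{-2}N_u(t)$. In particular $N_0\ge N_1\ge\dots\ge N_{k+1}$, and so
\[
N_v(at/b)\le\frac{\eta}{2\ell}N_u(t)\qquad(0\le u<v\le k+1).
\]
Draw $x_v\sim\beta_{N_v}$ independently for $v\in[k]$. The last inequality has two consequences.
\begin{itemize}
\item[\textbf{(P1)}] For every $c\in G$, the variable $c+bx_v$ is $N_0$-smooth. Indeed, it is smooth for the gauge $t\mapsto N_v(t/b)$, which is at most $N_0$.
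\item[\textbf{(P2)}] If $1\le u<v\le k+1$, then $N_v(ax_u/b)\le\eta$ with probability at least $1-1/|G|$. This follows from Lemma~\ref{lem:smooth}(b).
\end{itemize}

\paragraph{The shift.}
Let $\phi_{uv}(c)=\Ex f(c+b_{uv}x_v)$. By (P1) and \eqref{eq:noinc}, $\phi_{uv}\le1+\eta$ everywhere. By (P2) for the gauge $N_{k+1}$ and Lemma~\ref{lem:smooth}(a),
\[
\Ex_{c\sim\beta^*}\phi_{uv}(c)\ge(1-1/|G|)e^{-\eta}\ge1-2\eta.
\]
So $\sum_{uv\in E}(1+\eta-\phi_{uv}(c))$ is a sum of non-negative terms with mean at most $3m\eta$. We can thus fix $c$ with $\phi_{uv}(c)\ge1-3m\eta$ for every edge $uv$.

\paragraph{The count.}
Consider the kernels $F_{uv}(x_u,x_v)=f(c+a_{uv}x_u+b_{uv}x_v)$. We always have $F_{uv}\one(x_u)=\phi_{uv}(c+a_{uv}x_u)\le1+\eta$. By (P2) and Lemma~\ref{lem:smooth}(a), with probability at least $1-2^{-p}$ over $x_u$ we also have
\[
F_{uv}\one(x_u)=\Ex_{x_v}f\bigl(c+b_{uv}(x_v+a_{uv}x_u/b_{uv})\bigr)\ge e^{-\eta}\phi_{uv}(c)\ge1-\delta.
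\]
This verifies \eqref{eq:degrees}.

Next apply Proposition~\ref{prop:sampler} to the gauge $N_0$ and the distributions of $c+a_{uv}x_u$ and $b_{uv}x_v$, which are $N_0$-smooth by (P1). Its hypothesis follows from \eqref{eq:noinc}, because $\eta\le\delta/4$ and $Cp^4\ell^2\cdot\ell^{2k+2}M^j\le M^{j+1}$. These two variables are bijective images of $x_u$ and $x_v$, so $F_{uv}$ is a $(\delta,p)$-sampler. Lemma~\ref{lem:count} gives $\Ex\prod_{uv}F_{uv}\ge1/2$, and therefore
\[
\Pr\bigl[c+L_{uv}(x)\in A\text{ for all }uv\in E\bigr]\ge\sigma_j^m/2\ge\alpha^m/2.
\]

By the assumption on $A$, two of the forms take the same value whenever this event occurs. For any two forms, some variable appears in exactly one of them. Once the other variables are fixed, at most one value of that variable makes the two forms equal. Lemma~\ref{lem:smooth}(c) now yields
\[
\frac{\alpha^m}2\le m^2\cdot\frac{e\,(8jdM^{j+1})^{jd}}{|G|}.
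\]
Finally take logarithms. Since $j=O_m(p)$, $d=O_m(p^6)$, $p\le\ell$ and $\log M=O_k(\log\ell)$, we obtain \eqref{eq:goal}. \qed

\section{Concluding remarks}\label{sec:end}

The exponent $1/8$ can be read off from the proof. With $p$ of order $\log(2/\alpha)$, dependent random choice gives $R=O(p^2)$, and Lemma~\ref{lem:ap} adds $O(R^3)=O(p^6)$ characters. After $O(p)$ scales there are $O(p^7)$ characters, each of which costs a factor $\ell^{O(p)}$ in Lemma~\ref{lem:smooth}(c).

We have not tried to optimize this. For three-term progressions in the integers, Raghavan~\cite{Raghavan} reaches the exponent $1/6-o(1)$ by a more elaborate sifting argument. It is natural to ask whether his method can be combined with Lemma~\ref{lem:count} to give the same exponent for every binary system.

\end{document}
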